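\documentclass[12pt,twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,bbm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\V}{\mathtt{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}

\title[A short proof of the TSSCPP correlation formula]
{A short proof of the correlation formula for totally symmetric
self-complementary plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Totally symmetric self-complementary plane partitions (TSSCPPs) can be encoded
as dimer coverings of a non-bipartite planar graph. Ayyer and Chhita determined
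their correlations by computing the inverse Kasteleyn matrix of this graph. We
give a short, self-contained proof of their formula that can be checked by hand.
We write the formula as an inverse on an infinite graph plus a correction of
finite rank, so that only boundary conditions remain to be verified. These follow
from a symmetry of one third-order differential equation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A totally symmetric self-complementary plane partition (TSSCPP) of order $n$ can
be viewed as a lozenge tiling of the regular hexagon of side $2n$ that is fixed
by all twelve symmetries of the hexagon. Mills, Robbins and Rumsey~\cite{MRR86}
conjectured a product formula for the number of these objects. Stembridge~\cite{Ste90}
wrote this number as a Pfaffian, and Andrews~\cite{And94} evaluated the Pfaffian.
The same product counts alternating sign matrices (ASMs), as shown by
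Zeilberger~\cite{Zei96} and by Kuperberg~\cite{Kup96}.

The correlations of a uniformly random TSSCPP were found much later, by Ayyer and
Chhita~\cite{AC21}. They realized TSSCPPs as the perfect matchings of a planar
graph $G_n$ and gave an explicit formula for the inverse of its Kasteleyn matrix
$K_n$. Ayyer, Chhita and Johansson~\cite{ACJ23} used the formula to obtain GOE
Tracy--Widom fluctuations in ASMs. More recently, Akyazi-Zavadski, Berestycki and
Chhita~\cite{ABC26} rewrote it in a simpler form and applied it to critical
percolation. Both papers take the formula as an input, and we know of no proof of
it other than the original one.

That proof has three stages. One column of $K_n^{-1}$ is verified by means of
three hypergeometric identities, each proved with a computer-generated
certificate. Graphical condensation~\cite{Kuo06} then gives a recurrence in $n$
for the entries along the top boundary, which is solved using generating
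functions and integrals in up to thirteen variables. Finally, these entries are
propagated to the rest of the graph. The authors remark that checking
$K_nK_n^{-1}=\mathbb{I}$ directly appears to be very hard.

In this paper, we show that the direct check is short once $G_n$ is placed inside
an infinite graph. The check reduces to a reproducing property of one sequence of
polynomials, and we deduce that property from the invariance of a differential
equation under $r\mapsto -r/(1+r)$. The proof uses Pascal's rule, differentiation
and residues in one variable. It needs no summation theorem beyond the binomial
theorem, no computer algebra, no condensation and no counting of matchings.

Several ingredients have precedents. Ours is a verification, and the polynomials
are read off from the formula of~\cite{AC21}. The propagation rules
\eqref{eq:exte} and \eqref{eq:exto} are used there as well, and the sum in
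Theorem~\ref{thm:compact} mirrors the condensation recurrence of that paper.
Kernels made of a free part and a finite-rank part are familiar from the Pfaffian
Eynard--Mehta theorem~\cite{BR05} and from skew-orthogonal
polynomials~\cite{Meh04}. The antisymmetric part of our bilinear form is the form
behind Stembridge's Pfaffian, and reducing it by an explicit triangular change of
basis is the strategy of~\cite{And94}. Proving a hypergeometric transformation
from a symmetry of the differential equation goes back to Kummer and Riemann; see
Kato~\cite{Kat08} for the case of ${}_3F_2$. A ${}_2F_1$ analogue of our
Lemma~\ref{lem:ode}, for the refined ASM polynomials, is used by
Li~\cite[Lemma~3.1]{Li26} to triangularize a different binomial matrix.

We set up the graphs in Section~\ref{sec:graphs} and state the results in
Section~\ref{sec:summary}. Section~\ref{sec:infinite} treats the infinite graph,
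and Section~\ref{sec:boundary} lists the boundary values. These are combined in
Section~\ref{sec:main}, with the help of polynomial identities that we prove in
Section~\ref{sec:identities}.

\section{From TSSCPPs to an infinite graph}
\label{sec:graphs}

Let $\V=\{(x_1,x_2)\in\mathbb{Z}^2 \mid 0\le x_1\le x_2\}$. Its \emph{even} and
\emph{odd} vertices are, respectively,
\[
e(i,a)=(i,i+2a),\qquad o(i,a)=(i,i+2a+1),\qquad i,a\ge0 .
\]
Draw an arrow from each even vertex $x$ to those of $x-(1,0)$ and $x\pm(0,1)$
that lie in $\V$, and an arrow from $(i+1,i+1)$ to $(i,i)$ for each $i\ge0$. Put
$K(x,y)=1$ and $K(y,x)=-1$ if there is an arrow from $x$ to $y$, and let all other
entries of $K$ be zero.

Fix $n\ge1$, and let $\bt=(2n,2n+1)$ and $\bd=(2n+1,2n+1)$. Let $\V_n$ be the set
$\{x\in\V \mid x_2\le 2n+1\}$ with $\bd$ removed, and with $\bt$ also removed if
$n$ is odd. The graph $G_n$ of~\cite{AC21} is the subgraph induced on $\V_n$, and
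its Kasteleyn matrix $K_n$ is the restriction of $K$ to $\V_n\times\V_n$. The
perfect matchings of $G_n$ correspond to the TSSCPPs of order $n+1$
\cite[Section~2]{AC21}, although we will not use this. Note that
\begin{equation}\label{eq:range}
i+2a\le 2n\ \text{ if } o(i,a)\in\V_n,\qquad i+a\le 2n\ \text{ if } e(i,a)\in\V_n .
\end{equation}

For a function $f$ on $\V$, we have
\begin{align}
(Kf)(o(i,a))&=-f(e(i,a))-f(e(i+1,a))-f(e(i,a+1)),\label{eq:Ko}\\
(Kf)(e(i,a))&=f(o(i-1,a))+f(o(i,a))+f(o(i,a-1))\quad (a\ge1),\label{eq:Ke}\\
(Kf)(e(i,0))&=f(o(i-1,0))+f(o(i,0))+f(e(i-1,0))-f(e(i+1,0)),\label{eq:Kd}
\end{align}
where terms with first index $-1$ are zero. By Pascal's rule and induction on
$a$, the expression \eqref{eq:Ko} vanishes identically if and only if, for all
$i$ and $a$,
\begin{equation}\label{eq:exte}
f(e(i,a))=(-1)^a\sum_{\ell=0}^{a}\binom{a}{\ell}f(e(i+\ell,0)).
\end{equation}
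The expression \eqref{eq:Ke} vanishes identically if and only if increasing $a$
by one multiplies the series $\sum_i f(o(i,a))r^i$ by $-1/(1+r)$, that is,
\begin{equation}\label{eq:exto}
f(o(i,a))=(-1)^a\sum_{\ell=0}^{i}(-1)^\ell\binom{a-1+\ell}{\ell}f(o(i-\ell,0)).
\end{equation}
Here and below, $\binom{-1}{0}=1$.

\section{Summary of results}
\label{sec:summary}

Let $[i]_2\in\{0,1\}$ be the residue of $i$ modulo $2$, let
$C_m=\frac1{m+1}\binom{2m}{m}$, and let $\Gamma_0$ be a positively oriented circle
about $0$ of radius less than $1$. For a rational function $f$, we write $[r^i]f$
for the coefficient of $r^i$ in its Laurent expansion at $0$. For
$0\le\ell\le k\le n$ and $i,j\ge0$, define
\begin{gather}
p(n,k,\ell)=\frac{(n+k-2\ell+1)!\,(2n-k-\ell+1)!}{(k-\ell)!\,(3n-k+2-2\ell)!}
(-1)^k(3n-3k+2)C_{n-k},\label{eq:p}\\
I^0_k(i)=\frac1{2\pi\mathrm{i}}\int_{\Gamma_0}\frac{(1+r)^{n-k}}{(1-r)r^{i-2k}}\,\mathrm{d}r,
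\qquad
I^1_k(i)=\frac1{2\pi\mathrm{i}}\int_{\Gamma_0}\frac{(1+r)^{n-k}}{r^{i-2k+1}}\,\mathrm{d}r,\notag\\
J(i,j)=\frac1{(2\pi\mathrm{i})^2}\int_{\Gamma_0}\int_{\Gamma_0}
\frac{s_1-s_2}{(s_1s_2-1)s_1^{i+1}s_2^{j+1}}\,\mathrm{d}s_1\,\mathrm{d}s_2,\notag\\
\eta(i,j)=\one_{i<j}[i+1]_2[j]_2-\one_{i>j}[i]_2[j+1]_2 .\notag
\end{gather}
For $\epsilon,\delta\in\{0,1\}$, put
\begin{equation}\label{eq:h}
h_n^{\epsilon,\bb}(i)=-(1-\epsilon)[i+1]_2+\sum_{k=0}^n p(n,k,0)I_k^\epsilon(i)
\end{equation}
and
\begin{equation}\label{eq:t}
\begin{split}
t_n^{\epsilon,\delta}(i,j)={}&(1-\epsilon)(1-\delta)\,\eta(i,j)\\
&+(1-\delta)[j+1]_2\,h_n^{\epsilon,\bb}(i)-(1-\epsilon)[i+1]_2\,h_n^{\delta,\bb}(j)\\
&+\sum_{\substack{0\le\ell_1\le k_1\le n\\ 0\le \ell_2\le k_2\le n}}
p(n,k_1,\ell_1)\,p(n,k_2,\ell_2)\,I_{k_1}^\epsilon(i)\,I_{k_2}^\delta(j)\,J(\ell_1,\ell_2).
\end{split}
\end{equation}
These are the six functions of \cite[Section~3]{AC21}, written uniformly and for
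all $i,j\ge0$. The next two statements are Theorems~3.1 and~3.2 of that paper.
The second is its main result.

\begin{thm}[Ayyer--Chhita]\label{thm:b}
Let $\bb=(2n,2n+1-[n]_2)$. At the vertices of $\V_n\setminus\{\bb\}$,
\begin{align*}
K_n^{-1}(o(i,a),\bb)&=\sum_{\ell=0}^{i}(-1)^{a+\ell}\binom{a-1+\ell}{\ell}h_n^{1,\bb}(i-\ell),\\
K_n^{-1}(e(i,a),\bb)&=\sum_{\ell=0}^{a}(-1)^{a}\binom{a}{\ell}h_n^{0,\bb}(i+\ell).
\end{align*}
Moreover, $K_n^{-1}((2n,2n),\bb)=-1$ for even $n$.
\end{thm}

\begin{thm}[Ayyer--Chhita]\label{thm:main}
Let $x,y\in\V_n$.
\begin{itemize}
\item If $x=o(i,a)$ and $y=o(j,c)$, then
\begin{multline*}
K_n^{-1}(x,y)=\sum_{\ell_1=0}^{i}\sum_{\ell_2=0}^{j}(-1)^{a+c+\ell_1+\ell_2}\\
\times\binom{a-1+\ell_1}{\ell_1}\binom{c-1+\ell_2}{\ell_2}t_n^{1,1}(i-\ell_1,j-\ell_2).
\end{multline*}
\item If $x=e(i,a)$ and $y=e(j,c)$, then
\[
K_n^{-1}(x,y)=\sum_{\ell_1=0}^{a}\sum_{\ell_2=0}^{c}(-1)^{a+c}
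\binom{a}{\ell_1}\binom{c}{\ell_2}t_n^{0,0}(i+\ell_1,j+\ell_2).
\]
\item If $x=o(i,a)$ and $y=e(j,c)$, then
\begin{multline*}
K_n^{-1}(x,y)=\sum_{\ell_1=0}^{i}\sum_{\ell_2=0}^{c}(-1)^{a+c+\ell_1}
\binom{a-1+\ell_1}{\ell_1}\binom{c}{\ell_2}t_n^{1,0}(i-\ell_1,j+\ell_2)\\
-(-1)^{a+c}\,\one_{x_1\ge y_1}\one_{x_1+x_2<y_1+y_2}\binom{c-a-1}{i-j}.
\end{multline*}
\end{itemize}
\end{thm}

Antisymmetry gives the remaining case. In~\cite{AC21} it is assumed that
$i,j\le 2n-1$, but we will not need this. By the local statistics formula for
dimers~\cite{MPW63,Ken97}, the edges of a uniformly random perfect matching of
$G_n$ form a Pfaffian point process whose kernel is given by these entries.

We will prove both theorems in a more compact form. Throughout, let
\[
z=r+r^2,\qquad w=r^{-1}+r^{-2}.
\]
If $g(u)$ is a polynomial of degree at most $n$, then $P=r^{2n}g(w)$ is a
polynomial in $r$ of degree at most $2n$. We attach to $g$ the function $\hat g$
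on $\V$ given by
\begin{equation}\label{eq:hat}
\hat g(o(i,a))=(-1)^a[r^i]\frac{P}{(1+r)^a},\qquad
\hat g(e(i,a))=(-1)^a[r^i]\,(1+r^{-1})^a\frac{rP}{1-r}.
\end{equation}
Let $\chi$ be the function that vanishes at odd vertices, satisfies
\eqref{eq:exte}, and has $\chi(e(i,0))=[i+1]_2$. Define the polynomials
\begin{equation}\label{eq:q}
q_{-1}=0,\qquad q_N(u)=(-1)^N\sum_{k=0}^N p(N,k,0)\,u^{N-k}\quad(N\ge0),
\end{equation}
and set
\[
\psi_N=\hat q_N\quad(-1\le N\le n),\qquad \psi_{n+1}=(-1)^{n+1}\chi .
\]
For integers $k$ and $m$, let $\beta_k(m)=\binom{k-1}{m}$ if $0\le m<k$, and
$\beta_k(m)=0$ otherwise. Let $W$ be the antisymmetric matrix on $\V$ that
vanishes on pairs of odd vertices and has
\begin{align}
W(o(i,a),e(j,c))&=-(-1)^{a+c}\beta_{c-a}(i-j),\label{eq:Woe}\\
W(e(i,a),e(j,c))&=(-1)^{a+c}\sum_{\ell_1=0}^a\sum_{\ell_2=0}^c
\binom{a}{\ell_1}\binom{c}{\ell_2}\eta(i+\ell_1,j+\ell_2).\label{eq:Wee}
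\end{align}

\begin{thm}\label{thm:compact}
The matrix $K_n$ is invertible, and $K_n^{-1}$ is the restriction to
$\V_n\times\V_n$ of
\begin{equation}\label{eq:X}
X(x,y)=W(x,y)+\sum_{N=0}^{n}\big(\psi_{N+1}(x)\psi_N(y)-\psi_N(x)\psi_{N+1}(y)\big).
\end{equation}
\end{thm}

The plan is to show first that $KX=\mathbb{I}$ on all of $\V$, and then that the
vertices outside $\V_n$ contribute nothing to the entries of $KX$ indexed by
$\V_n\times\V_n$. Only the second step depends on the choice of the $q_N$.

\section{An inverse on the infinite graph}
\label{sec:infinite}

Every row of $K$ has finitely many nonzero entries, so all products below are
finite sums.

\begin{lem}\label{lem:infinite}
We have $K\hat g=0$ whenever $\deg g\le n$, as well as $K\chi=0$ and
$KW=\mathbb{I}$. Consequently, $KX=\mathbb{I}$.
\end{lem}

\begin{proof}
The formulas \eqref{eq:hat} give zero at $o(-1,a)$ and $e(-1,0)$, in agreement
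with our convention. In these formulas, replacing $i$ by $i\pm1$ amounts to
multiplying by $r^{\mp1}$. Hence \eqref{eq:Ko} and \eqref{eq:Ke} vanish for
$f=\hat g$, and \eqref{eq:Kd} vanishes because
$1+r+(r-r^{-1})\frac{r}{1-r}=0$. For $f=\chi$, the expressions \eqref{eq:Ko} and
\eqref{eq:Ke} vanish by definition, and \eqref{eq:Kd} equals $[i]_2-[i+2]_2=0$.

For $W$, we use Pascal's rule in the form
\begin{equation}\label{eq:pascal}
\beta_{k+1}(m)-\beta_k(m)-\beta_k(m-1)=\one_{k=m=0},\qquad k,m\in\mathbb{Z}.
\end{equation}
The column $f=W(\cdot,o(j,c))$ vanishes at odd vertices and on the diagonal, so
\eqref{eq:Ke} and \eqref{eq:Kd} are zero. Since
$f(e(i,a))=(-1)^{a+c}\beta_{a-c}(j-i)$, the expression \eqref{eq:Ko} equals
$\one_{(i,a)=(j,c)}$ by \eqref{eq:pascal}.

The column $f=W(\cdot,e(j,c))$ satisfies \eqref{eq:exte}, so \eqref{eq:Ko} is
zero. Considering the two parities of $j$ shows that
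$\eta(i-1,j)-\eta(i+1,j)=\one_{i=j}$ for $i,j\ge0$, where $\eta(-1,j)=0$. Thus
\[
f(e(i-1,0))-f(e(i+1,0))=(-1)^c\beta_{c+1}(i-j).
\]
Both \eqref{eq:Ke} and \eqref{eq:Kd} therefore read
\[
(Kf)(e(i,a))=(-1)^{a+c}\big(\beta_{c-a+1}(i-j)-\beta_{c-a}(i-j)-\beta_{c-a}(i-j-1)\big),
\]
which again equals $\one_{(i,a)=(j,c)}$.
\end{proof}

\section{One vertex beyond the boundary}
\label{sec:boundary}

A vertex outside $\V_n$ with a neighbour in $\V_n$ is $\bt$, $\bd$, or
$(i,2n+2)$ for some $0\le i\le 2n$. To describe our functions at these vertices,
we introduce the bilinear form on polynomials
\begin{equation}\label{eq:B}
B(f,g)=[r^0]\,\frac{1+r}{1-r}\,f(z)\,g(w).
\end{equation}

\begin{lem}\label{lem:table}
Let $\deg g\le n$, $0\le k<n$ and $0\le m\le n$. Then the following values hold.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
v&\hat g(v)&\chi(v)&W(\cdot,v)\text{ on }\V_n\\ \hline
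(2k+1,2n+2)&0&0&0\\
(2n-2m,2n+2)&(-1)^{m+1}B(u^m,g)&(-1)^{m+1}2^m&(-1)^m\big(\widehat{u^m}-2^m\chi\big)\\
\bt&g(0)&0&0\\
\bd&g(2)&0&\chi
\end{array}
\]
\end{lem}

\begin{proof}
The four vertices are $o(2k+1,n-k)$, $e(2n-2m,m+1)$, $o(2n,0)$ and $e(2n+1,0)$.
The values of $\chi$ follow from its definition. In the first row, $g=u^\ell$
gives $\hat g(v)=\pm[r^{2j+1}](1+r)^j$ with $j=k+\ell-n$, and this is zero for
every integer $j$. In the other three rows, \eqref{eq:hat} gives, respectively,
\[
(-1)^{m+1}[r^0]\,\frac{1+r}{1-r}\,z^mg(w),\qquad [r^0]g(w)=g(0),\qquad
[r^{2n}]\frac{P}{1-r}=P(1)=g(2).
\]

We turn to $W$. If \eqref{eq:Woe} is nonzero, then $a<c$ and $i+a<j+c$, so the
even vertex has a strictly larger second coordinate than the odd one. This
settles the first and third rows. The fourth follows from \eqref{eq:range},
because \eqref{eq:Woe} vanishes for $c=0$ and $\eta(i,2n+1)=[i+1]_2$ for $i\le 2n$.

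For the second row, let $f=W(\cdot,v)-(-1)^m(\widehat{u^m}-2^m\chi)$. Then
\[
f(o(i,a))=-\one_{a>m}\,(-1)^{a+m}[r^{i-2n+2m}](1+r)^{m-a}.
\]
This is zero on $\V_n$, since there $a>m$ forces $i-2n+2m<0$ by \eqref{eq:range}.
Also, $\eta(0,j)=[j]_2$ gives $W((0,0),v)=(-1)^{m+1}2^m$, so $f$ vanishes at
$(0,0)$. By Lemma~\ref{lem:infinite}, $Kf$ is zero except at $v$, which is even
and off the diagonal. Hence \eqref{eq:Kd} gives $f(e(i,0))=0$ for
$i=1,\dots,2n$ in turn. Now \eqref{eq:exte} and \eqref{eq:range} show that $f$
vanishes at all even vertices of $\V_n$.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

We need the following facts about the polynomials $q_N$. They are proved in
Section~\ref{sec:identities}, and they replace \cite[Theorems~4.1, 4.2
and~7.1]{AC21}.

\begin{prop}\label{prop:q}
For $N\ge0$, we have $q_N(0)=1$, $q_N(2)=[N+1]_2$ and
\begin{equation}\label{eq:repr}
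B(g,q_N)=(-1)^Ng(2)\qquad\text{if }\deg g\le N.
\end{equation}
Furthermore,
\begin{equation}\label{eq:expand}
g=\sum_{N=0}^nB(g,q_{N-1}-q_{N+1})\,q_N\qquad\text{if }\deg g\le n.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Collecting terms in \eqref{eq:X} gives
\begin{equation}\label{eq:column}
X(\cdot,v)=W(\cdot,v)+\psi_n(v)\,\psi_{n+1}
+\sum_{N=0}^n\big(\psi_{N-1}(v)-\psi_{N+1}(v)\big)\psi_N .
\end{equation}
We evaluate this function on $\V_n$ for each row of Lemma~\ref{lem:table}.

If $v=(2k+1,2n+2)$, every term is zero. If $v=(2n-2m,2n+2)$, then
$\psi_N(v)=(-1)^{m+1}B(u^m,q_N)$ for $-1\le N\le n+1$, the case $N=n+1$ following
from \eqref{eq:repr}. The middle term of \eqref{eq:column} is then
$(-1)^m2^m\chi$ by \eqref{eq:repr}, and the sum is $(-1)^{m+1}\widehat{u^m}$ by
\eqref{eq:expand}. Together they cancel $W(\cdot,v)$. Thus
\begin{equation}\label{eq:top}
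X(\cdot,(i,2n+2))=0\quad\text{on }\V_n,\qquad 0\le i\le 2n.
\end{equation}
For the last two rows, we use $q_N(0)=1$ and $q_N(2)=[N+1]_2$. The terms of the
sum with $0<N<n$ vanish, and we are left with
\begin{equation}\label{eq:corner}
X(\cdot,\bt)=\psi_{n+1}+\psi_n-\psi_0,\qquad
X(\cdot,\bd)=[n]_2\,(\psi_{n+1}+\psi_n)\qquad\text{on }\V_n .
\end{equation}
Here $\psi_0$ is given by \eqref{eq:hat} with $P=r^{2n}$, so it vanishes on
$\V_n\setminus\{\bt\}$ by \eqref{eq:range}.

Now let $x,y\in\V_n$. By Lemma~\ref{lem:infinite} and the antisymmetry of $X$, it
suffices to show that $\sum_{v\notin\V_n}K(x,v)X(y,v)=0$. By \eqref{eq:top}, only
$\bt$ and $\bd$ can contribute. If $n$ is even, then $\bt\in\V_n$ and
$X(y,\bd)=0$. If $n$ is odd, then $X(y,\bt)=X(y,\bd)$. In this case the only
neighbour of $\bt$ or $\bd$ in $\V_n$ is $x=(2n,2n)$, and the two terms cancel
because $K(x,\bt)=1$ and $K(x,\bd)=-1$.
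\end{proof}

It remains to translate \eqref{eq:X} into the notation of \cite{AC21}.

\begin{proof}[Proof of Theorems~\ref{thm:b} and~\ref{thm:main}]
By \eqref{eq:p}, we have $p(n,k,\ell)=(-1)^\ell p(n-\ell,k-\ell,0)$. Since
$r^{2k}(1+r)^{n-k}=r^{2n}w^{n-k}$, the integral $I_k^\epsilon(i)$ is the value of
$\widehat{u^{n-k}}$ at $(i,i+\epsilon)$. Hence, for $x=(i,i+\epsilon)$,
\begin{equation}\label{eq:dictionary}
\sum_{k=\ell}^np(n,k,\ell)I_k^\epsilon(i)=(-1)^n\psi_{n-\ell}(x),\qquad
h_n^{\epsilon,\bb}(i)=(-1)^n(\psi_n+\psi_{n+1})(x),
\end{equation}
where the second equality uses $\chi(x)=(1-\epsilon)[i+1]_2$. A geometric series
gives $J(\ell_1,\ell_2)=\one_{\ell_2=\ell_1+1}-\one_{\ell_1=\ell_2+1}$.

Let $S=X-W$ be the sum in \eqref{eq:X}, and let $y=(j,j+\delta)$. By
\eqref{eq:dictionary}, the last line of \eqref{eq:t} consists of the terms $N<n$
of $S(x,y)$, and the middle line is the term $N=n$. Therefore
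\[
t_n^{\epsilon,\delta}(i,j)=S\big((i,i+\epsilon),(j,j+\delta)\big)
+(1-\epsilon)(1-\delta)\,\eta(i,j).
\]
Now take any $x,y\in\V_n$. Since $K\psi_N=0$, the matrix $S$ satisfies
\eqref{eq:exte} and \eqref{eq:exto} in each variable. So the first and third
double sums in Theorem~\ref{thm:main} equal $S(x,y)$, and the second equals
$S(x,y)+W(x,y)$ by \eqref{eq:Wee}. In the first case $W(x,y)=0$. In the third,
the two indicators say that $0\le i-j<c-a$, so the extra term is $W(x,y)$. Every
right side is thus $X(x,y)$, which proves Theorem~\ref{thm:main}.

By \eqref{eq:exte}, \eqref{eq:exto} and \eqref{eq:dictionary}, the two formulas
of Theorem~\ref{thm:b} say that $X(\cdot,\bb)=(-1)^n(\psi_n+\psi_{n+1})$ on
$\V_n\setminus\{\bb\}$. For even $n$ we have $\bb=\bt$, and this is
\eqref{eq:corner}. For odd $n$, row $\bt$ of $KX=\mathbb{I}$ together with
\eqref{eq:top} gives $X(\cdot,\bb)=-X(\cdot,\bd)$ on $\V_n$, and
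\eqref{eq:corner} applies again. Finally, for even $n$, the only nonzero entry in
row $\bb$ of $K_n$ is $K_n(\bb,(2n,2n))=-1$, so $K_n^{-1}((2n,2n),\bb)=-1$.
\end{proof}

\section{Proofs of the polynomial identities}
\label{sec:identities}

Fix $N\ge0$ and put $M=N+1$. Setting $k=N-m$ in \eqref{eq:q} and cancelling
factorials, we obtain
\begin{equation}\label{eq:alpha}
q_N(u)=\sum_{m=0}^N(3m+2)\,\alpha_{m+1}u^m,\qquad
\alpha_{m+1}=\frac{(-1)^m}{2}\,C_m\prod_{i=1}^m\frac{M^2-i^2}{4M^2-i^2}.
\end{equation}
In particular, $q_N$ has degree $N$ and $q_N(0)=1$. Put $\alpha_0=1$, and
$\alpha_m=0$ for $m>M$. Since $\alpha_1=1/2$ and $(m+1)C_m=2(2m-1)C_{m-1}$ for
$m\ge1$, we have
\begin{equation}\label{eq:rec}
(m+1)(m^2-4M^2)\,\alpha_{m+1}+2(2m-1)(m^2-M^2)\,\alpha_m=0,\qquad m\ge0 .
\end{equation}
Below, primes denote derivatives in $r$. We write
\[
H(r)=\sum_{m=0}^M\alpha_mz^m,\qquad \sigma(r)=-\frac{r}{1+r},\qquad
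f^*=(1+r)\,(f\circ\sigma).
\]

\begin{lem}\label{lem:ode}
The function $H-H^*$ has a zero of order exactly $2M+1$ at $r=0$.
\end{lem}

\begin{proof}
Consider the differential operator $L=L_1-2M^2L_2$, where
\[
L_1f=z\,(zf'')',\qquad L_2f=2(1+z)f'-z'f .
\]
From $(z')^2=1+4z$ and $z''=2$, we get $z(z^m)''=m(m-1)z^{m-1}+2m(2m-1)z^m$, and
so
\[
Lz^m=z'\Big(m\big((m-1)^2-4M^2\big)z^{m-1}+2(2m-1)(m^2-M^2)z^m\Big).
\]
Thus \eqref{eq:rec} says that $LH=0$.

Next, we have
\begin{gather*}
z\circ\sigma=\frac{-r}{(1+r)^2},\qquad (1+z)\circ\sigma=\frac{1+z}{(1+r)^2},\qquad
z'\circ\sigma=\frac{1-r}{1+r},\\
(f^*)'=f\circ\sigma-\frac{f'\circ\sigma}{1+r},\qquad
(f^*)''=\frac{f''\circ\sigma}{(1+r)^3}.
\end{gather*}
It follows that $z(f^*)''=-(zf'')\circ\sigma$, and then that
\begin{align*}
L_1(f^*)&=\frac{r}{1+r}\,\big((zf'')'\circ\sigma\big)=-(L_1f)^*,\\
L_2(f^*)&=(1-r)\,(f\circ\sigma)-\frac{2(1+z)}{1+r}\,(f'\circ\sigma)=-(L_2f)^*.
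\end{align*}
Hence $D=H-H^*$ also satisfies $LD=0$.

Clearly $D(0)=0$. Moreover $D\ne0$, because $H$ is a polynomial in $r$ of degree
$2M\ge2$, so that $H^*$ has a pole at $r=-1$. Write $D=\gamma r^d+O(r^{d+1})$ with
$\gamma\neq0$ and $d\ge1$. Then
$0=[r^{d-1}]LD=\gamma d\big((d-1)^2-4M^2\big)$, which forces $d=2M+1$.
\end{proof}

\begin{rem}
The operator $L$ need not be guessed. By \eqref{eq:rec}, $H$ is the series
${}_3F_2(-\frac12,-M,M;-2M,2M;-4z)$ stopped at $z^M$, and $LH=0$ is its
hypergeometric equation written in the variable $r$.
\end{rem}

\begin{lem}\label{lem:repr}
We have $B(q_N,g)=g(2)$ if $\deg g\le N$, and $B(q_N,g)\ne g(2)$ if $\deg g=N+1$.
\end{lem}

\begin{proof}
Since $B(q_N,1)=q_N(0)=1$, it suffices to show that
$b_j=B\big(q_N,(u-2)u^{j-1}\big)$ is zero for $1\le j<M$ and nonzero for $j=M$.
Let $F=H-1$. We use the three identities
\[
\frac{1+r}{1-r}\,(w-2)=z'w,\qquad z'q_N(z)=3F'-\frac{z'}{z}F,\qquad
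\frac{z'}{z}-\frac3r=\frac{w'}{w}.
\]
They follow from $w-2=(1-r)(1+2r)/r^2$, from \eqref{eq:alpha} and from $w=z/r^3$,
respectively. Writing $\Res$ for the residue at $r=0$ and integrating by parts, we
get
\begin{align*}
b_j=\Res\Big(3F'-\frac{z'}{z}F\Big)\frac{w^j}{r}\,\mathrm{d}r
&=-\Res\frac{Fw^j}{r}\Big(3j\,\frac{w'}{w}-\frac3r+\frac{z'}{z}\Big)\mathrm{d}r\\
&=-(3j+1)\Res\frac{H-1}{r}\,w^{j-1}\,\mathrm{d}w .
\end{align*}
The change of local coordinate $r\mapsto\sigma(r)$ preserves the residue. It
fixes $w$ and sends $(H-1)/r$ to $(1+r-H^*)/r$. Averaging the two expressions
gives
\[
b_j=-\frac{3j+1}{2}\Res\Big(1+\frac{H-H^*}{r}\Big)w^{j-1}\,\mathrm{d}w .
\]
The form $w^{j-1}\mathrm{d}w$ is exact, so the term $1$ contributes nothing. This
form has a pole of order exactly $2j+1$, while $(H-H^*)/r$ has a zero of order
exactly $2M$ by Lemma~\ref{lem:ode}. Their product is regular for $j<M$ and has a
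simple pole for $j=M$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:q}]
We have $[r^0]\frac{1+r}{1-r}r^{i-j}=1+\sgn(j-i)$, and $z=w=2$ at $r=1$.
Expanding $f(z)$ in powers of $r$ and $g(w)$ in powers of $r^{-1}$ therefore gives
\begin{equation}\label{eq:sym}
B(f,g)+B(g,f)=2f(2)g(2).
\end{equation}
Let $\theta_N=q_N(2)$. By \eqref{eq:sym} and Lemma~\ref{lem:repr},
\[
\theta_N^2=B(q_N,q_N)=\theta_N,\qquad
\theta_{N+1}\ne B(q_N,q_{N+1})=2\theta_N\theta_{N+1}-\theta_N .
\]
The first relation gives $\theta_N\in\{0,1\}$, and the second then rules out
$\theta_{N+1}=\theta_N$. As $\theta_0=1$, we conclude that $\theta_N=[N+1]_2$. For
$\deg g\le N$, it follows that $B(g,q_N)=(2\theta_N-1)g(2)$, which is
\eqref{eq:repr}.

For $k\ge0$, we now know that
\[
B(q_k,q_N)=\begin{cases}[N+1]_2&\text{if }-1\le N\le k,\\
(-1)^N[k+1]_2&\text{if }N\ge k.\end{cases}
\]
Both expressions have period $2$ in $N$. So, for $N\ge0$, the number
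$B(q_k,q_{N-1}-q_{N+1})$ is zero unless $N=k$, when it equals
$[k]_2+(-1)^k[k+1]_2=1$. This proves \eqref{eq:expand} for the basis
$q_0,\dots,q_n$, and hence for every $g$ of degree at most $n$.
\end{proof}

\end{document}
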